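\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\SL}{\mathit{SL}}
\newcommand{\irr}{\mathrm{irr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Integrality of Reidemeister torsion over the trace ring}
\author{Claude}
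\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\rho$ be an irreducible $\SL(2,\C)$-representation of the fundamental group of a compact 3-manifold $M$ with empty or toroidal boundary.
We prove that the Reidemeister torsion $\tau_\rho(M)$ is integral over the ring generated by the traces of $\rho$, with exactly one family of exceptions: the image of $\rho$ is a generalized quaternion 2-group and $H_1(M;\Z_{(2)})\cong(\Z/2)^2$.
Outside this family, the torsion is therefore an algebraic integer for every non-Haken 3-manifold.
We also determine the surgeries on twist knots whose torsions are all algebraic integers.
They include every surgery on the figure-eight knot, but not every surgery on the knot $7_2$.
This answers two questions of Kitano and Nozaki.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:Intro}
Throughout, $M$ is a connected compact 3-manifold whose boundary is a possibly empty union of tori.
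An acyclic representation $\rho\colon\pi_1(M)\to\SL(2,\C)$ has a Reidemeister torsion $\tau_\rho(M)\in\C^\times$, and one puts $\tau_\rho(M)=0$ for the other representations.
If the set $X^\irr(M)$ of irreducible characters is finite, the non-zero torsions of these characters are the roots of Johnson's monic torsion polynomial $\sigma_M(t)\in\Q[t]$ (see \cite{Joh88}).

Kitano and Nozaki~\cite{KiNo22} discovered that the torsion of an irreducible representation is often an algebraic integer.
Their main theorem establishes this for the surgeries $S^3_{p/q}(4_1)$ on the figure-eight knot with $pq\neq0$ and $p=1$ or $q=1$.
They also proved it for the exterior of a twist knot when $\rho(\mu^{\pm1}\lambda^q)=I_2$ with $q$ odd, for torus knot exteriors, and for most Seifert fibered spaces.
Morifuji and Tran~\cite{MoTr26} recently treated $\SL(n,\C)$-representations of torus knot exteriors and of Seifert fibered spaces over orientable bases of positive genus.
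All these proofs begin with an explicit formula for the torsion.
In \cite[Problem~3.9]{KiNo22} it is asked whether integrality holds for every surgery on $4_1$ and, more generally, for every surgery on a knot $K$ whose exterior $E(K)$ satisfies $\dim_\C X^\irr(E(K))=1$.

In this paper, we prove an integrality theorem which applies to every $M$.
The \emph{trace ring} of $\rho$ is
\[
A_\rho=\Z[\tr\rho(g)\mid g\in\pi_1(M)]\subset\C.
\]
We call an irreducible representation $\rho$ \emph{exceptional} if its image is a finite 2-group and $H_1(M;\Z_{(2)})\cong(\Z/2)^2$, where $\Z_{(2)}$ is the localization of $\Z$ at the prime $2$.
The image is then a generalized quaternion group.

\begin{theorem}
\label{thm:main}
Let $\rho\colon\pi_1(M)\to\SL(2,\C)$ be an irreducible representation.
Then $\tau_\rho(M)$ is integral over $A_\rho$ if and only if $\rho$ is not exceptional.
If $\rho$ is exceptional with image of order $2^{k+2}$, then
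\[
\Bigl(2-2\cos\frac{\pi}{2^k}\Bigr)\tau_\rho(M)
\]
is an algebraic integer prime to $2$.
\end{theorem}

In particular, $2\tau_\rho(M)$ is always integral over $A_\rho$.
The simplest exception is the quaternionic space form $S^3/Q_8$, whose torsion is $1/2$.
Theorem~\ref{thm:main} reduces the integrality of the torsion to that of the traces, and has the following consequences.
A knot is \emph{small} if its exterior contains no closed essential surface.

\begin{corollary}
\label{cor:nonHaken}
\begin{enumerate}
\item Let $M$ be closed, orientable, irreducible, and non-Haken.
Then $\tau_\rho(M)$ is an algebraic integer for every irreducible $\rho$ which is not exceptional, and $\sigma_M(t)\in\Z[t]$ if and only if $M$ has no exceptional representation.
\item Let $K\subset S^3$ be a small knot and $p/q$ a slope which is not a boundary slope.
Then $\tau_\rho(S^3_{p/q}(K))$ and $\tau_\rho(E(K))$ are algebraic integers for every irreducible representation $\rho$ of $\pi_1(S^3_{p/q}(K))$.
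This applies to every $2$-bridge knot when $p/q$ is not an even integer.
\end{enumerate}
\end{corollary}

\begin{corollary}
\label{cor:Seifert}
Let $M$ be a closed orientable Seifert fibered space with orientable base, and let $\rho$ be irreducible.
Then $\tau_\rho(M)$ is an algebraic integer if and only if $\rho$ is not exceptional.
\end{corollary}

At a boundary slope the traces need not be algebraic integers.
For the twist knots $J(2,2m)$, $m\neq0$, we find exactly when this affects the torsion.
Our conventions, recalled in Section~\ref{sec:twist}, are those of \cite{KiNo22}: $J(2,-2)=4_1$, $J(2,2)$ is the left-handed trefoil, $J(2,4)=5_2$, and $J(2,6)=7_2$.

\begin{theorem}
\label{thm:twist}
Let $K=J(2,2m)$ and let $p,q$ be coprime integers.
\begin{enumerate}
\item Suppose that $m\leq2$ or $p/q\neq-4m-2$.
Then $\tau_\rho(S^3_{p/q}(K))$ and $\tau_\rho(E(K))$ are algebraic integers for every irreducible representation $\rho$ of $\pi_1(S^3_{p/q}(K))$.
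\item Suppose that $m\geq3$.
Then there are an irreducible representation $\rho$ of $\pi_1(S^3_{-4m-2}(K))$ over a number field and a valuation $v$ of this field with $v(2)=1$ such that
\[
v\bigl(\tau_\rho(S^3_{-4m-2}(K))\bigr)=\tfrac52-m,\qquad v\bigl(\tau_\rho(E(K))\bigr)=2-m.
\]
In particular, neither torsion is an algebraic integer.
\end{enumerate}
\end{theorem}

Hence the first question of \cite[Problem~3.9]{KiNo22} has a positive answer.
The second has a negative answer, since $X^\irr(E(K))$ is a curve for every twist knot, and the denominators which occur are unbounded.
Part (1) also confirms the prediction in \cite[Remark~3.7]{KiNo22} that $q$ need not be odd.

Let us indicate the method and its sources.
At a valuation for which the traces are integral, $\rho$ preserves a lattice $L$, and a classical formula expresses the valuation of $\tau_\rho(M)$ through the lengths of the modules $H_i(M;L)$.
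B\'enard~\cite{Ben17} used valuations and lattices to show that the torsion is regular on the geometric component of the character variety of a one-cusped hyperbolic manifold; his valuations are trivial on $\Z$.
When $b_1(M)>0$, our argument is in essence the known fact that twisted Alexander invariants of irreducible representations are polynomials (compare \cite{Wad94, DFJ12}), together with Gauss's lemma.
The main case is that of a rational homology sphere on which $\rho$ is residually unipotent.
Then $H_0$ and $H_2$ both contribute to the denominator, and one has to show that $H_1$ is large enough to cancel them.
We do so by choosing a lattice with non-split reduction, an idea of Ribet~\cite{Rib76}, and using the triple cup product of $M$.
The argument needs certain cup squares to vanish, and this is where the prime $2$ produces the exceptions.

\section{Preliminaries}
\label{sec:Preliminaries}
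We write $G=\pi_1(M)$.

\subsection{Reidemeister torsion and valuations}
Let $F$ be a field and $\rho$ a representation of $G$ on $F^n$ such that the cellular chain complex $C_\ast(M;F^n_\rho)$ is acyclic.
Let $\mathbf{c}_i$ be the basis of $C_i$ given by lifts of the $i$-cells, $\mathbf{b}_i$ a basis of $\Im\partial_{i+1}$, and $\tilde{\mathbf{b}}_i$ a lift of $\mathbf{b}_i$ to $C_{i+1}$.
We use the normalization of \cite{Joh88, KiNo22}:
\[
\tau_\rho(M)=\prod_{i=0}^3\det[\mathbf{b}_i\tilde{\mathbf{b}}_{i-1}/\mathbf{c}_i]^{(-1)^{i+1}}\in F^\times.
\]
It is well defined up to $\pm\det\rho(G)$, and has no indeterminacy for $\SL(2,F)$-representations.
It is unchanged by conjugation, since $\chi(M)=0$, and by field extension.

Suppose that $F$ has a discrete valuation $v\colon F^\times\to\Q$, with valuation ring $\OO$ and maximal ideal $\mm$.
Let $\len$ be the length of $\OO$-modules, rescaled so that $\len(\OO/a\OO)=v(a)$.
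A \emph{lattice} is a finitely generated $\OO$-submodule of $F^n$ which spans $F^n$.
If $\rho$ is acyclic and $L$ is an invariant lattice, then the $H_i(M;L)$ are torsion modules.
In particular $H_3(M;L)=0$, and \cite[Theorem~4.7]{Tur01} gives
\begin{equation}
\label{eq:length}
v(\tau_\rho(M))=\len H_1(M;L)-\len H_0(M;L)-\len H_2(M;L).
\end{equation}

\begin{lemma}
\label{lem:easy}
Suppose that $L/\mm L$ is irreducible of dimension at least $2$, or that some $g\in G$ acts on $L/\mm L$ with neither $1$ nor $-1$ as an eigenvalue.
Then $v(\tau_\rho(M))\geq0$.
\end{lemma}

\begin{proof}
We have $H_0(M;L/\mm L)=0$.
We also have $H_3(M;L/\mm L)=0$: this is clear if $\partial M\neq\emptyset$, and otherwise this group consists of the vectors on which $G$ acts by the orientation character.
By the universal coefficient theorem, the torsion modules $H_0(M;L)$ and $H_2(M;L)$ vanish.
Now apply \eqref{eq:length}.
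\end{proof}

Integrality is detected by discrete valuations.

\begin{lemma}
\label{lem:valuation}
Let $F$ be a finitely generated field and $A\subset F$ a finitely generated subring.
If $\tau\in F$ is not integral over $A$, then some discrete valuation $v$ of $F$ satisfies $v(A)\geq0$ and $v(\tau)<0$.
\end{lemma}

\begin{proof}
The element $\tau^{-1}$ is not a unit of the Noetherian domain $A[\tau^{-1}]$.
The localization at a maximal ideal containing $\tau^{-1}$ is dominated by a discrete valuation ring with fraction field $F$ by \cite[Proposition~7.1.7]{EGA}.
\end{proof}

The ring $A_\rho$ is finitely generated (see \cite[Proposition~1.4.1]{CuSh83}).
We apply Lemma~\ref{lem:valuation} to the field generated by the entries of $\rho$ and then complete.
Thus, to prove that $\tau_\rho(M)$ is integral over $A_\rho$, it suffices to prove $v(\tau_\rho(M))\geq0$ in the following setting.
\begin{enumerate}
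\item[($\ast$)] $F$ is a complete discretely valued field of characteristic $0$, and $\rho\colon G\to\SL(n,F)$, $n\geq2$, is acyclic and absolutely irreducible, with all traces in $\OO$.
\end{enumerate}
We may replace $F$ by a finite extension whenever this is convenient.
Under ($\ast$) there is an invariant lattice.
Indeed, $\rho(G)$ contains a basis of the matrix algebra by Burnside's theorem, and $\rho(G)$ lies in the $\OO$-span of the basis dual to it under the trace form.
So the $\OO$-span of $\rho(G)$ is finitely generated.

\subsection{Cup squares}
The next lemma is a form of the classical relation between cup squares and the linking form.

\begin{lemma}
\label{lem:square}
Let $M$ be a closed oriented rational homology sphere and $R$ a commutative ring.
Suppose that $b\in H^1(M;R)=\Hom(H_1(M;\Z),R)$ vanishes on all elements of order $2$.
Then $b\cup b=0$, and $b\cup f\cup f=0$ for every $f\in H^1(M;R)$.
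\end{lemma}

\begin{proof}
Write $H=H_1(M;\Z)$ as a direct sum of cyclic groups with generators $g_i$ of orders $n_i$.
Let $\beta_i\in H^2(M;\Z)$ be the pullback of the standard generator of $\Ext(\Z/n_i,\Z)$.
The class $f\cup f$ is the pullback of the symmetric cocycle $(g,g')\mapsto f(g)f(g')$ on $H$.
This cocycle defines an element of $\Ext(H,R)=\bigoplus_iR/n_iR$, whose $i$th component is
\[
\sum_{j=0}^{n_i-1}f(jg_i)f(g_i)=\binom{n_i}{2}f(g_i)^2.
\]
Since $n_if(g_i)=0$, we obtain
\[
f\cup f=\sum_{n_i\text{ even}}\frac{n_i}{2}f(g_i)^2\beta_i.
\]
For $f=b$, every term vanishes because $\frac{n_i}2b(g_i)=b(\frac{n_i}2g_i)=0$.
Next, the integral class $\frac{n_i}2\beta_i$ is Poincar\'e dual to an element $\gamma_i\in H$ with $2\gamma_i=0$.
Hence $\langle b\cup f\cup f,[M]\rangle=\pm\sum f(g_i)^2b(\gamma_i)=0$.
\end{proof}

\subsection{Generalized quaternion groups}
By a theorem of Taussky~\cite{Tau37}, a finite non-abelian 2-group whose abelianization has order $4$ is dihedral, semidihedral, or generalized quaternion (see \cite[Theorem~5.4.5]{Gor80}).
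Let $\widehat G$ denote the pro-2 completion of $G$.

\begin{lemma}
\label{lem:quaternion}
Suppose that $H_1(M;\Z_{(2)})\cong(\Z/2)^2$.
Let $F$ be a Hausdorff topological field of characteristic $0$ and $\rho\colon\widehat G\to\SL(2,F)$ a continuous homomorphism with non-abelian image.
Then $\widehat G$ is a finite generalized quaternion group and $\rho$ is injective.
\end{lemma}

\begin{proof}
Call a profinite group \emph{special} if it is topologically generated by two elements $g_1,g_2$ with $g_1^2=1$.
The only involution in $\SL(2,F)$ is $-I_2$, so neither $\rho(\widehat G)$ nor $\widehat G$ is special.
On the other hand, $(\Z/2)^2$ and the dihedral and semidihedral groups are special.
So are their quotients, and the proper quotients of generalized quaternion groups.

If $\widehat G$ were infinite, each of its finite quotients would be a proper quotient of another one, and hence special by Taussky's theorem.
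By compactness $\widehat G$ would be special.
Thus $\widehat G$ is finite, and it must be generalized quaternion.
Since $\rho(\widehat G)$ is not special, it is not a proper quotient.
\end{proof}

\section{Reidemeister torsion and the trace ring}
\label{sec:integrality}
This section contains the proof of Theorem~\ref{thm:main}.

\subsection{Manifolds with positive first Betti number}

\begin{proposition}
\label{prop:b1}
Assume \textup{($\ast$)} and $b_1(M)>0$.
Then $v(\tau_\rho(M))\geq0$.
\end{proposition}

\begin{proof}
Choose an invariant lattice $L$ and a surjection $\varphi\colon G\to\Z$.
Put $\Lambda=\OO[T^{\pm1}]$ and let $g\in G$ act on $L\otimes\Lambda$ by $T^{\varphi(g)}\rho(g)$.
The complex $C_\ast(M;L\otimes\Lambda)$ becomes acyclic over $F$ at $T=1$, so it is acyclic over the local ring $F[T]_{(T-1)}$.
Its torsion $\Delta(T)\in F(T)$ is therefore a unit of this ring, and $\Delta(1)=\pm\tau_\rho(M)$.

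Let $P$ be a height one prime of $\Lambda$.
If $P\cap\OO=0$, the residual representation at $P$ is a twist of $\rho$ by a character over an extension of $F$, and so it is irreducible.
Otherwise $P=\mm\Lambda$.
Then $T$ is transcendental over $\OO/\mm$, so an element $g$ with $\varphi(g)=1$ has no eigenvalue $\pm1$ in the residual representation.
In both cases, Lemma~\ref{lem:easy} for the discrete valuation ring $\Lambda_P$ gives $\Delta(T)\in\Lambda_P$.
Since $\Lambda$ is a unique factorization domain, $\Delta(T)\in\Lambda$, and hence $\Delta(1)\in\OO$.
\end{proof}

\subsection{A criterion for rational homology spheres}
From now on, let $n=2$ and $b_1(M)=0$.
Since $\chi(M)=0$, we have $b_3(M)>0$, so $M$ is a closed orientable rational homology sphere.
We fix an orientation.
In this subsection, $\rho$ is acyclic and $L\subset F^2$ is an invariant lattice.

\begin{lemma}
\label{lem:bound}
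If $0\neq\eta\in\OO$ annihilates $H_0(M;L)$, then
\begin{align*}
v(\tau_\rho(M))&=\len H_1(M;L)-2\len H_0(M;L)\\
&\geq\len H^1(M;L/\eta L)-3\len H_0(M;L).
\end{align*}
\end{lemma}

\begin{proof}
The determinant identifies $L$ with its dual.
Poincar\'e duality and the universal coefficient theorem give
\[
H_2(M;L)\cong H^1(M;L)\cong\Ext_\OO(H_0(M;L),\OO)\cong H_0(M;L),
\]
so the equality follows from \eqref{eq:length}.
The inequality follows from $H^2(M;L)\cong H_1(M;L)$ and the exact sequence
\[
0\to H^1(M;L)\to H^1(M;L/\eta L)\to H^2(M;L).\qedhere
\]
\end{proof}

The following is the key step.

\begin{proposition}
\label{prop:key}
Let $0\neq\eta\in\mm$ and $R=\OO/\eta\OO$.
Suppose that the following conditions hold.
\begin{enumerate}
\item[(i)] $H_0(M;L)\cong R$, and in some basis of $L/\eta L$ each $g\in G$ acts by $\left(\begin{smallmatrix}1&b(g)\\0&1\end{smallmatrix}\right)$.
\item[(ii)] There is a homomorphism $d\colon G\to R$ such that $b$ and $d$ are linearly independent modulo $\mm$.
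\item[(iii)] The homomorphism $b$ vanishes on the elements of order $2$ in $H_1(M;\Z)$.
\end{enumerate}
Then $v(\tau_\rho(M))\geq0$.
\end{proposition}

\begin{proof}
Put $W=H^1(M;R)$.
By (i) there is an exact sequence $0\to R\to L/\eta L\to R\to0$, whose connecting homomorphisms are, up to sign, the cup products with $b$.
Thus we have an exact sequence
\[
R\to W\to H^1(M;L/\eta L)\to W\xrightarrow{\ \psi\ }H^2(M;R),
\]
where $\psi(f)=b\cup f$, and
\begin{equation}
\label{eq:count}
\len H^1(M;L/\eta L)\geq2\len W-\len R-\len\Im\psi.
\end{equation}
The ring $R$ is self-injective, so $\Hom_R(-,R)$ is exact and preserves lengths.
In particular, Poincar\'e duality identifies $H^2(M;R)$ with $\Hom_R(W,R)$ by the cup product.

By (ii), the submodule $U=Rb+Rd$ of $W$ is free of rank two.
By (iii) and Lemma~\ref{lem:square}, we have $b\cup b=0$ and $b\cup d\cup d=0$.
Hence $b\cup f\cup f'=0$ for all $f,f'\in U$, that is, $\psi(U)\subset\Hom_R(W/U,R)$.
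It follows that
\[
\len\Im\psi\leq\len\psi(U)+\len(W/U)\leq2\len(W/U)=2\len W-4\len R.
\]
Now \eqref{eq:count} gives $\len H^1(M;L/\eta L)\geq3\len R$, and Lemma~\ref{lem:bound} completes the proof.
\end{proof}

\subsection{Construction of lattices}
Assume ($\ast$), and put $\theta(g)=\tr\rho(g)-2$ and $Y_g=\rho(g)-I_2$.
The function $\theta$ is not identically zero, since $\rho$ is absolutely irreducible.
Choose $x\in G$ minimizing $v(\theta(x))$.
After extending $F$, let $1+\alpha$ be an eigenvalue of $\rho(x)$.
It is a unit and $\theta(x)=\alpha^2/(1+\alpha)$.
Therefore, for all $g,h\in G$, the elements
\begin{equation}
\label{eq:traces}
\tr Y_g=-\det Y_g=\theta(g),\qquad\tr(Y_gY_h)=\theta(gh)-\theta(g)-\theta(h)
\end{equation}
lie in $\alpha^2\OO$.
If $\alpha$ is a unit, then $Y_x$ is invertible on an invariant lattice $L$.
Then $H_0(M;L)=0$, and $v(\tau_\rho(M))\geq0$ by Lemma~\ref{lem:bound}.
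So we assume $\alpha\in\mm$.
We shall use the identities
\begin{equation}
\label{eq:CH}
\begin{split}
X^2&=(\tr X)X-(\det X)I_2,\\
XY+YX&=(\tr X)Y+(\tr Y)X+(\tr XY-\tr X\tr Y)I_2
\end{split}
\end{equation}
for $2\times2$ matrices.

\begin{lemma}
\label{lem:L0}
There is an invariant lattice $L_0$ such that $G$ acts trivially on $L_0/\alpha L_0$.
Moreover, $H_0(M;L_0)=L_0/\alpha L_0$.
\end{lemma}

\begin{proof}
Let $g_1,\dots,g_N$ generate $G$ as a monoid, and let $\mathcal{B}$ be the $\OO$-algebra generated by the matrices $X_i=\alpha^{-1}Y_{g_i}$.
By \eqref{eq:traces} and \eqref{eq:CH}, $\mathcal{B}$ is spanned by $I_2$ and the products $X_{i_1}\cdots X_{i_j}$ with $i_1<\dots<i_j$.
Hence $L_0=\mathcal{B}\,\OO^2$ is a lattice.
The first assertion holds because $\rho(G)\subset I_2+\alpha\mathcal{B}$.
The second holds because $\det(\alpha^{-1}Y_x)$ is a unit, so that $Y_xL_0=\alpha L_0$.
\end{proof}

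\begin{lemma}
\label{lem:L1}
There is an invariant lattice $L_1$ satisfying \textup{(i)} and \textup{(ii)} of Proposition~\ref{prop:key} with $\eta=\alpha$.
If $v(\alpha)\geq v(2)$, it also satisfies \textup{(iii)}.
\end{lemma}

\begin{proof}
Choose a basis $e_1,e_2$ of $L_0$ with $\rho(x)e_2=(1+\alpha)e_2$.
Let $\beta\in\alpha\OO$ generate the ideal spanned by the upper right entries of the matrices $\rho(g)$ in this basis.
By irreducibility, $\beta\neq0$.
In the basis $\beta e_1,e_2$ of $L_1=\OO\beta e_1\oplus\OO e_2$, we have
\[
\rho(g)=\begin{pmatrix}1+\alpha a(g)&b(g)\\ \alpha^2c(g)&1+\alpha d(g)\end{pmatrix}
\]
with functions $a,b,c,d\colon G\to\OO$.
Here $b(x)=0$, $d(x)=1$, and $b(y)$ is a unit for some $y\in G$.
The vectors $Y_xe_2$ and $Y_ye_2$ span $\OO\beta e_1\oplus\OO\alpha e_2$, which contains $Y_gL_1$ for all $g$.
This proves (i).
Multiplying matrices, we find that $d$ is a homomorphism modulo $\alpha$.
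Evaluation at $x$ and $y$ then proves (ii).

By \eqref{eq:traces} we have $a\equiv-d\pmod\alpha$, and hence
\[
b(gh)\equiv b(g)+b(h)+\alpha\bigl(b(g)d(h)-d(g)b(h)\bigr)\pmod{\alpha^2}.
\]
Consequently, the function $b'=b+\alpha bd$ satisfies
\[
b'(gh)\equiv b'(g)+b'(h)+2\alpha\,b(g)d(h)\pmod{\alpha^2}.
\]
If $v(\alpha)\geq v(2)$, then $b'$ is a homomorphism $G\to\OO/2\alpha\OO$.
So if $g$ has order $2$ in $H_1(M;\Z)$, then $2b'(g)\in2\alpha\OO$, and $b(g)\equiv b'(g)\equiv0\pmod\alpha$.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof for non-exceptional representations]
We may assume that $\rho$ is acyclic, and we have to show $v(\tau_\rho(M))\geq0$ under ($\ast$).
By Proposition~\ref{prop:b1} we may assume $b_1(M)=0$, and we keep the notation above.
If $v(\alpha)\geq v(2)$, then Lemma~\ref{lem:L1} and Proposition~\ref{prop:key} finish the proof.
This covers all residue characteristics other than $2$.

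Suppose that $0<v(\alpha)<v(2)$, so that $2=0$ in $\OO/\alpha\OO$.
Write
\[
H_1(M;\Z_{(2)})=\Z/2^{k_1}\oplus\dots\oplus\Z/2^{k_r},\qquad1\leq k_1\leq\dots\leq k_r.
\]
Since $L_1$ satisfies (ii), we have $r\geq2$.
The image of $G$ in the automorphism group of $L_0/\alpha^jL_0$ is a finitely generated nilpotent group whose exponent is a power of $2$, and so it is a finite 2-group.
Hence $\rho$ extends to a continuous homomorphism $\widehat G\to\SL(2,F)$.
There are four cases.

\smallskip
\emph{Case (I): $r\geq3$.}
By Lemma~\ref{lem:L0}, we have $H^1(M;L_0/\alpha L_0)\cong(\OO/\alpha\OO)^{2r}$ and $\len H_0(M;L_0)=2v(\alpha)$.
Lemma~\ref{lem:bound} gives $v(\tau_\rho(M))\geq(2r-6)v(\alpha)\geq0$.

\smallskip
\emph{Case (II): $r=2$ and $k_1\geq2$.}
Every element of order $2$ in $H_1(M;\Z)$ is divisible by $2$.
Hence $L_1$ satisfies (iii), and Proposition~\ref{prop:key} applies.

\smallskip
\emph{Case (III): $r=2$ and $k_1=1<k_2$.}
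Let $g_1,g_2\in G$ represent generators of the summands $\Z/2$ and $\Z/2^{k_2}$ of $H_1(M;\Z)$, and put $Y_i=Y_{g_i}$.
We first show that $2\in\alpha^2\OO$.
By \eqref{eq:traces} and \eqref{eq:CH}, the module
\[
\mathcal{A}=\OO I_2+\OO Y_1+\OO Y_2+\OO Y_1Y_2
\]
is a ring, and $Y_1^2$, $Y_2^2$, and $Y_1Y_2+Y_2Y_1$ lie in $\alpha^2\mathcal{A}$.
This ring is closed and contains $\rho(g_i)^{\pm1}$.
By the Burnside basis theorem, $g_1$ and $g_2$ generate $\widehat G$ topologically, so $\mathcal{A}$ contains $\rho(G)$.
Since $\rho$ is absolutely irreducible, the four generators of $\mathcal{A}$ are linearly independent.
The quotient of $\mathcal{A}$ by the two-sided ideal $\alpha^2\mathcal{A}+\OO Y_1Y_2$ is therefore free over $\OO/\alpha^2\OO$ with basis $1,Y_1,Y_2$, and all products $Y_iY_j$ vanish in it.
This quotient is commutative, and $g_1^2$ lies in the commutator subgroup of $G$.
Thus $1=(1+Y_1)^2=1+2Y_1$ in the quotient, which proves $2\in\alpha^2\OO$.

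After extending $F$, let $e_2$ be an eigenvector of $\rho(g_1)$, and let $L_2$ be the lattice spanned by the orbit $\rho(G)e_2$.
The module $H_0(M;L_2)$ is generated by $e_2$, so it is isomorphic to $R=\OO/\eta\OO$ for some $\eta$.
It is annihilated by $\det Y_x$, so $\eta$ divides $\alpha^2$, and hence $2$.
By Lemma~\ref{lem:bound} we may assume $\eta\in\mm$.
Complete $e_2$ to a basis $e_1,e_2$ of $L_2$ such that $e_1$ maps to zero in $H_0(M;L_2)$.
In this basis, the bottom row of $\rho(g)$ is $(0,1)$ modulo $\eta$.
Since $\det\rho(g)=1$, condition (i) holds.

We have $b(g_1)=0$ by the choice of $e_2$.
Also, $b$ is non-zero modulo $\mm$, because the orbit of $e_2$ spans $L_2$.
As $2=0$ in $R$, there is a homomorphism $d\colon G\to R$ with $d(g_1)=1$, which proves (ii).
The elements of order $2$ in $H_1(M;\Z)$ lie in the subgroup generated by $g_1$ and $g_2^2$, on which $b$ vanishes.
This proves (iii), and Proposition~\ref{prop:key} applies.

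\smallskip
\emph{Case (IV): $r=2$ and $k_1=k_2=1$.}
By Lemma~\ref{lem:quaternion}, $\rho(G)$ is a finite 2-group.
So $\rho$ is exceptional, contrary to our assumption.
\end{proof}

\begin{proof}[Proof for exceptional representations]
By Lemma~\ref{lem:quaternion}, the image $Q=\rho(G)$ is a generalized quaternion group, of order $2^{k+2}$ with $k\geq1$, and $Q\cong\widehat G$.
Let $N=\ker\rho$.
Then $H_1(N;\Z/2)=0$, since otherwise $G$ would have a larger finite 2-group as a quotient.
So the cover of $M$ corresponding to $N$ is a rational homology sphere, and $Q$ acts trivially on its rational homology.
Since $\rho$ has no invariant vectors, it is acyclic.

Up to conjugation, $\rho$ is induced from a faithful character of a cyclic subgroup $C\subset Q$ of index two.
Hence it is defined over $F=\Q(\zeta)$, where $\zeta=e^{\pi i/2^k}$.
For a discrete valuation $v$ of $F$, let $\OO_C$ be $\OO$ with the action of $C$ by this character, and let $L$ be the induced lattice.
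By Shapiro's lemma, $H_0(M;L)\cong\OO/(\zeta-1)\OO$.
If $v(2)=0$, this module vanishes and $v(\tau_\rho(M))\geq0$ by Lemma~\ref{lem:bound}.
If $v(2)>0$, then $H_1(N;L)=0$, and therefore
\[
H_1(M;L)\cong H_1(Q;L)\cong H_1(C;\OO_C)=0.
\]
The last equality holds because $C$ is finite cyclic and fixes no non-zero element of $\OO_C$.
Lemma~\ref{lem:bound} now gives
\[
v(\tau_\rho(M))=-2v(\zeta-1)=-v(2-\zeta-\zeta^{-1})<0.
\]
This proves the last assertion of the theorem.
Since $A_\rho$ consists of algebraic integers, it also shows that $\tau_\rho(M)$ is not integral over $A_\rho$.
\end{proof}

\begin{remark}
Irreducibility cannot be dropped, since the non-trivial central representation of $\pi_1(\mathbb{RP}^3)$ has torsion $1/16$.
The dimension matters as well.
If $b_1(M)>0$, Proposition~\ref{prop:b1} and Lemma~\ref{lem:valuation} show that an irreducible $\SL(n,\C)$-representation whose traces are algebraic integers has integral torsion, for every $n\geq2$.
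This fails for the Poincar\'e sphere $M$ and the 4-dimensional irreducible representation of the quotient $A_5$ of its group.
Indeed, let $L$ be the kernel of the summation map $\Z_{(5)}^5\to\Z_{(5)}$.
The corresponding 5-fold cover of $M$ is a $\Z_{(5)}$-homology sphere.
So $H_2(M;L)\cong\Z/5$ and the other homology groups vanish, and by \eqref{eq:length} the torsion has $5$-adic valuation $-1$.
\end{remark}

\section{Non-Haken manifolds and Seifert fibered spaces}
\label{sec:applications}

\begin{proof}[Proof of Corollary~\ref{cor:nonHaken}]
We recall the standard argument of Bass~\cite{Bas80} and Culler and Shalen~\cite{CuSh83}.
If some trace of $\rho$ is not an algebraic integer, it has negative value under a discrete valuation by Lemma~\ref{lem:valuation}.
Then $G$ acts on the associated tree without inversions and without a fixed vertex, so $M$ contains an essential surface by \cite[Proposition~2.3.1]{CuSh83}.

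In (1), all traces of all representations are therefore algebraic integers.
In particular, the trace functions are constant on each component of the character variety, and $X^\irr(M)$ is finite.
The assertions now follow from Theorem~\ref{thm:main} and $\sigma_M(t)\in\Q[t]$.

In (2), the manifold $S^3_{p/q}(K)$ is irreducible and non-Haken.
Otherwise, an essential surface meeting the core of the surgery minimally would give an essential surface in $E(K)$ which is closed or has boundary slope $p/q$.
So $A_\rho$ consists of algebraic integers, and the restriction of $\rho$ to $E(K)$ has the same trace ring.
Both manifolds have cyclic first homology, so they have no exceptional representations, and Theorem~\ref{thm:main} applies.
Finally, 2-bridge knots are small and their boundary slopes are even integers by \cite{HaTh85}.
\end{proof}

The character variety of a Seifert fibered space may have positive dimension.
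In that case we use an explicit formula, as in \cite[Section~4]{KiNo22} and \cite{MoTr26}, where the case of a base of positive genus is settled.

\begin{proof}[Proof of Corollary~\ref{cor:Seifert}]
By Theorem~\ref{thm:main}, we may assume that $\rho$ is not exceptional.
Let $g$ be the genus of the base, $h$ the regular fiber, and $c_1,\dots,c_r$ the singular fibers.
As $h$ is central, $\rho(h)=\pm I_2$.
By \cite[Main Theorem]{Kit94}, in our normalization, $\tau_\rho(M)=0$ if $\rho(h)=I_2$, and otherwise
\[
\tau_\rho(M)=4^{r+2g-2}\prod_{j=1}^r(2-\tr\rho(c_j))^{-1}.
\]
In the latter case, a power of $\rho(c_j)$ equals $-I_2$, so $\rho(c_j)$ has finite even order.
If it is central, then $2-\tr\rho(c_j)=4$.
Otherwise its order is at least $4$, and $2-\tr\rho(c_j)$ divides $2$ in the ring of algebraic integers.
Let $r'$ be the number of non-central $\rho(c_j)$.
Then $\tau_\rho(M)$ is the product of $2^{r'+4g-4}$ and an algebraic integer.

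It remains to consider $g=0$ and $r'\leq3$.
By the standard presentation of $G$, the group $\rho(G)$ is then generated by $-I_2$ and at most three matrices of finite order whose product is $\pm I_2$.
Hence it is generated by $-I_2$ and two matrices $X,Y$ such that $X$, $Y$, and $XY$ have finite order.
Thus $A_\rho=\Z[\tr X,\tr Y,\tr XY]$ consists of algebraic integers, and Theorem~\ref{thm:main} applies.
\end{proof}

\section{Dehn surgeries on twist knots}
\label{sec:twist}
Let $K=J(2,2m)$.
We have
\[
\pi_1(E(K))=\langle x,y\mid w^mx=yw^m\rangle,\qquad w=yx^{-1}y^{-1}x,
\]
with meridian $\mu=x$ and longitude $\lambda=\bar w^mw^m$, where $\bar w=xy^{-1}x^{-1}y$.
The surgery with slope $p/q$ adds the relation $\mu^p\lambda^q=1$.

\subsection{Representations}
By \cite{Ril84}, every irreducible representation is conjugate to one of the form
\[
\rho(x)=\begin{pmatrix}s&1\\0&s^{-1}\end{pmatrix},\qquad
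\rho(y)=\begin{pmatrix}s&0\\-t&s^{-1}\end{pmatrix},\qquad t\neq0,
\]
where $s$ may be taken to be either eigenvalue of the meridian.
Put
\[
u=s^2,\qquad h=u+u^{-1}-1-t,\qquad z=\tr\rho(w)=\tr\rho(\bar w)=2+t(1-h).
\]
Irreducibility is equivalent to $z\neq2$, as $w$ is a commutator of the generators.
Define polynomials $S_j$ for $j\in\Z$ by $S_0=1$, $S_1=z$, and $S_j=zS_{j-1}-S_{j-2}$.
By \cite[Section~3.1]{Tra15}, the two matrices define a representation if and only if
\begin{equation}
\label{eq:Riley}
hS_{m-1}(z)=S_{m-2}(z).
\end{equation}
This is a polynomial equation in $t$ over $\Z[u^{\pm1}]$ with leading coefficient $\pm1$.
The definition of $z$ can be rewritten as
\begin{equation}
\label{eq:z}
z-u-u^{-1}=(h-u)(h-u^{-1}).
\end{equation}

The matrix $\rho(\lambda)$ commutes with $\rho(x)$, so it is upper triangular.
Its upper left entry $l$ satisfies
\begin{equation}
\label{eq:l}
l(h-u^{-1})=-u(h-u)
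\end{equation}
(compare \cite{HoSh04}).
To see this, note that
\[
\rho(w^m)_{21}=-st(h-u)S_{m-1}(z),\qquad
\rho(\bar w^m)_{21}=-s^{-1}t(h-u^{-1})S_{m-1}(z).
\]
The equality $\rho(\bar w^m)=\rho(\lambda)\rho(w^m)^{-1}$ gives $\rho(\bar w^m)_{21}=-l^{-1}\rho(w^m)_{21}$.
Finally, $S_{m-1}(z)\neq0$ by \eqref{eq:Riley}, since $S_{m-1}$ and $S_{m-2}$ have no common zero.

\subsection{Non-integral traces}

\begin{proposition}
\label{prop:nonintegral}
Let $\rho$ be an irreducible representation as above with $\rho(\mu^p\lambda^q)=I_2$.
Suppose that some trace of $\rho$ has negative value under a discrete valuation $v$ of $\Q(s,t)$.
Then $m\geq2$, $p/q=-4m-2$, $v(2)>0$, and
\[
v(\tr\rho(\mu))=-\tfrac12v(2),\qquad v(z)=-v(2).
\]
Conversely, for every $m\geq2$ there is such a representation over a number field.
\end{proposition}

\begin{proof}
If $v(u)=0$, then $v(t)\geq0$ by \eqref{eq:Riley}, and all entries of $\rho$ are integral at $v$.
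So we may choose $s$ and rescale $v$ such that $v(u)=-1$.
From $s^pl^q=1$ we get $q\neq0$ and $v(l)=p/2q$.
By \eqref{eq:l}, neither $h-u$ nor $h-u^{-1}$ is zero, and
\begin{equation}
\label{eq:slope}
\frac p{2q}=-1+v(h-u)-v(h-u^{-1}).
\end{equation}

Suppose first that $v(z)\geq0$.
By \eqref{eq:z}, the product of $h-u$ and $h-u^{-1}$ has valuation $-1$, and so has their difference.
Their valuations are thus $-1$ and $0$ in some order, and $p/q$ is $0$ or $-4$.
If $p/q=0$, then $l=1$, and \eqref{eq:l} reads $(1+u)t=0$.
If $p/q=-4$, then $l=u^2$, and \eqref{eq:l} reads $(1+u)(h-1)=0$.
In both cases $z=2$, which contradicts irreducibility.

Hence $v(z)<0$.
After extending the field, write $z=\zeta+\zeta^{-1}$ with $v(\zeta)=v(z)$.
Since $S_{j-1}(z)=(\zeta^j-\zeta^{-j})/(\zeta-\zeta^{-1})$, equations \eqref{eq:Riley} and \eqref{eq:z} become
\begin{align}
h-\zeta&=\zeta^{2m}(h-\zeta^{-1}),\label{eq:A}\\
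(\zeta-u)(1-\zeta^{-1}u^{-1})&=(h-u)(h-u^{-1}).\label{eq:B}
\end{align}
By \eqref{eq:A}, the elements $h-\zeta$ and $h-\zeta^{-1}$ have different valuations.
The smaller one equals the valuation of their difference, which is $v(\zeta)$.
Put $\eps=u^{-1}$, and write $f\approx f'$ if $f/f'\in1+\eps^2\OO$.

\smallskip
\emph{Case (I): $m=-n<0$.}
Here $v(h-\zeta^{-1})=v(\zeta)$ and $v(h-\zeta)=(1-2n)v(\zeta)>0$.
Thus $v(h-u^{-1})=v(h)=v(\zeta)$, and \eqref{eq:B} gives
\[
v(\zeta-u)=v(h-u)+v(\zeta)<v(h-u).
\]
It follows that $v(\zeta-u)=v(h-\zeta)>0$.
Therefore $v(\zeta)=-1$, $v(\zeta-u)=2n-1$, and $v(h-u)=2n$.
By \eqref{eq:slope}, $p/q=4n$, so $l=u^{-2n}$.
We have $h\approx\zeta\approx u$, and \eqref{eq:l}, \eqref{eq:B}, and \eqref{eq:A} yield in turn
\[
h-u\approx-\eps^{2n},\qquad\zeta-u\approx-\eps^{2n-1},\qquad h-\zeta\approx\eps^{2n-1}.
\]
The last two relations give $h-u\in\eps^{2n+1}\OO$, which contradicts the first.

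\smallskip
\emph{Case (II): $m>0$.}
Here $v(h-\zeta)=v(\zeta)$ and $v(h-\zeta^{-1})=(1-2m)v(\zeta)>0$.
Thus $v(h)>0$, $v(h-u)=-1$, and $e=v(h-u^{-1})$ is positive.
By \eqref{eq:B}, $v(\zeta-u)=e-1>-1$.
Hence $v(\zeta)=-1$ and $v(\zeta^{-1}-u^{-1})=e+1$, so that $e=v(h-\zeta^{-1})=2m-1$.
By \eqref{eq:slope}, $p/q=-4m-2$, so $l=u^{2m+1}$.
If $m=1$, then $h=0$ by \eqref{eq:Riley}, and \eqref{eq:l} gives $l=-u^3$, a contradiction.
So $m\geq2$.

With $l=u^{2m+1}$, equation \eqref{eq:l} is equivalent to
\begin{equation}
\label{eq:h}
h=\frac{\eps+\eps^{2m-1}}{1+\eps^{2m}}.
\end{equation}
This gives $h-u\approx-u$ and $h-\eps\approx\eps^{2m-1}$.
By \eqref{eq:B} and $\zeta^{-1}\in\eps\OO$, we have $\zeta-u\approx-\eps^{2m-2}$.
Hence $\zeta\approx u$, $\zeta^{-1}-\eps\approx\eps^{2m}$, and $h-\zeta\approx-u$.
Altogether,
\begin{equation}
\label{eq:Phi}
\Phi:=(h-\zeta^{-1})-\zeta^{-2m}(h-\zeta)\in\eps^{2m-1}\bigl(2-\eps+\eps^2\OO\bigr).
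\end{equation}
Since $\Phi=0$ by \eqref{eq:A}, we conclude that $v(2)=v(\eps)=1$.
As $v(s+s^{-1})=-\frac12$ and $v(z)=-1$, the first assertion is proved.

\smallskip
For the converse, let $m\geq2$ and regard $\eps=u^{-1}$ as an indeterminate.
Define $h,z\in\Q(\eps)$ by \eqref{eq:h} and \eqref{eq:z}.
Then $\eps z\in1+\eps\Z[[\eps]]$, so by Hensel's lemma $z=\zeta+\zeta^{-1}$ with $\zeta^{-1}\in\eps(1+\eps\Z[[\eps]])$.
The derivation of \eqref{eq:Phi} used only \eqref{eq:h} and \eqref{eq:B}, so it is valid with $\Z[[\eps]]$ in place of $\OO$.
By Hensel's lemma again, a power series in $2-\eps+\eps^2\Z[[\eps]]$ has a zero $\eps_0\neq0$ in $2\Z_2$.
Since
\[
\Phi=\zeta^{-m}(\zeta-\zeta^{-1})\bigl(hS_{m-1}(z)-S_{m-2}(z)\bigr),
\]
the number $\eps_0$ is a zero of the non-zero rational function $hS_{m-1}(z)-S_{m-2}(z)\in\Q(\eps)$.
In particular, it is algebraic.

Now specialize $\eps$ to $\eps_0$, choose $s$ with $s^2=u$, and put $t=u+u^{-1}-1-h$.
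Then \eqref{eq:Riley} holds, so we obtain a representation $\rho$ over the number field $\Q(s)$.
The trace $z$ has negative valuation at a place above $2$, and in particular $\rho$ is irreducible.
Since $h\neq u^{-1}$, equations \eqref{eq:l} and \eqref{eq:h} give $l=s^{4m+2}$.
The matrix $\rho(\mu)$ has distinct eigenvalues and commutes with $\rho(\lambda)$, so $\rho(\lambda)=\rho(\mu)^{4m+2}$.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:twist}}
Put $\xi=\tr\rho(\mu)$.
For $\xi\neq2$, Tran~\cite[Theorem~1]{Tra15} showed that
\[
\tau_\rho(E(K))=(2-\xi)T(z)+\xi S_{m-1}(z),\qquad T(z)=\frac{S_m(z)-S_{m-2}(z)-2}{z-2}.
\]
Let $m\geq2$ and $P=S_0+\dots+S_{m-2}$.
The recursion for the $S_j$ gives $T=S_{m-1}+2P$, and therefore
\begin{equation}
\label{eq:tauE}
\tau_\rho(E(K))=2\bigl(T(z)-\xi P(z)\bigr).
\end{equation}
Here $T,P\in\Z[z]$ are monic of degrees $m-1$ and $m-2$.

\begin{proof}[Proof of Theorem~\ref{thm:twist}]
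Let $\rho$ and $v$ be as in Proposition~\ref{prop:nonintegral}, with $v(2)=1$.
Then $v(T(z))=1-m$ and $v(\xi P(z))=\frac32-m$.
The core of an integral surgery is represented by $\mu$, so the multiplicativity of the torsion gives $\tau_\rho(S^3_{-4m-2}(K))=\tau_\rho(E(K))/(2-\xi)$.
By \eqref{eq:tauE},
\begin{equation}
\label{eq:final}
v\bigl(\tau_\rho(E(K))\bigr)=2-m,\qquad v\bigl(\tau_\rho(S^3_{-4m-2}(K))\bigr)=\tfrac52-m.
\end{equation}
Together with the converse part of Proposition~\ref{prop:nonintegral}, this proves (2).

For (1), suppose that one of the two torsions is not an algebraic integer.
By Lemma~\ref{lem:valuation}, it has negative value under a discrete valuation $v$ of $\Q(s,t)$.
The first homology groups are cyclic, so this torsion is integral over $A_\rho$ by Theorem~\ref{thm:main}.
Hence some trace has negative valuation.
Proposition~\ref{prop:nonintegral} gives $p/q=-4m-2$, and \eqref{eq:final} gives $m\geq3$.
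\end{proof}

\begin{example}
For $K=5_2$, substituting $L=s^{10}$ and $M=s$ in the $A$-polynomial given in \cite[Section~2.2]{KiNo22} yields
\[
-u^7\,(2u^8-u^7+u^5+4u^4+u^3-u+2),
\]
in agreement with \eqref{eq:Phi}.
Thus $S^3_{-10}(5_2)$ has representations with non-integral traces.
Its torsions are nevertheless algebraic integers, because of the factor $2$ in \eqref{eq:tauE}.
For $S^3_{-14}(7_2)$ this factor no longer suffices, and a torsion of $2$-adic valuation $-1/2$ occurs.
\end{example}

\begin{thebibliography}{99}

\bibitem{Bas80}
H.~Bass, \emph{Groups of integral representation type}, Pacific J. Math. \textbf{86} (1980), 15--51.

\bibitem{Ben17}
L.~B\'enard, \emph{Torsion function on character varieties}, arXiv:1711.08781.

\bibitem{CuSh83}
M.~Culler and P.~B. Shalen, \emph{Varieties of group representations and splittings of 3-manifolds}, Ann. of Math. (2) \textbf{117} (1983), 109--146.

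\bibitem{DFJ12}
N.~M. Dunfield, S.~Friedl, and N.~Jackson, \emph{Twisted Alexander polynomials of hyperbolic knots}, Exp. Math. \textbf{21} (2012), 329--352.

\bibitem{Gor80}
D.~Gorenstein, \emph{Finite groups}, second ed., Chelsea, New York, 1980.

\bibitem{EGA}
A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique II}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{8} (1961).

\bibitem{HaTh85}
A.~Hatcher and W.~Thurston, \emph{Incompressible surfaces in 2-bridge knot complements}, Invent. Math. \textbf{79} (1985), 225--246.

\bibitem{HoSh04}
J.~Hoste and P.~D. Shanahan, \emph{A formula for the A-polynomial of twist knots}, J. Knot Theory Ramifications \textbf{13} (2004), 193--209.

\bibitem{Joh88}
D.~Johnson, \emph{A geometric form of Casson's invariant and its connection to Reidemeister torsion}, unpublished lecture notes, 1988.

\bibitem{Kit94}
T.~Kitano, \emph{Reidemeister torsion of Seifert fibered spaces for $\SL(2;\C)$-representations}, Tokyo J. Math. \textbf{17} (1994), 59--75.

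\bibitem{KiNo22}
T.~Kitano and Y.~Nozaki, \emph{An algebraic property of Reidemeister torsion}, arXiv:2201.01400.

\bibitem{MoTr26}
T.~Morifuji and A.~T. Tran, \emph{Algebraic properties of twisted Alexander polynomial and Reidemeister torsion of torus knots}, arXiv:2605.22308.

\bibitem{Rib76}
K.~A. Ribet, \emph{A modular construction of unramified $p$-extensions of $\Q(\mu_p)$}, Invent. Math. \textbf{34} (1976), 151--162.

\bibitem{Ril84}
R.~Riley, \emph{Nonabelian representations of 2-bridge knot groups}, Quart. J. Math. Oxford Ser. (2) \textbf{35} (1984), 191--208.

\bibitem{Tau37}
O.~Taussky, \emph{A remark on the class field tower}, J. London Math. Soc. \textbf{12} (1937), 82--85.

\bibitem{Tra15}
A.~T. Tran, \emph{Reidemeister torsion and Dehn surgery on twist knots}, arXiv:1506.02896.

\bibitem{Tur01}
V.~Turaev, \emph{Introduction to combinatorial torsions}, Lectures in Mathematics ETH Z\"urich, Birkh\"auser, Basel, 2001.

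\bibitem{Wad94}
M.~Wada, \emph{Twisted Alexander polynomial for finitely presentable groups}, Topology \textbf{33} (1994), 241--256.

\end{thebibliography}

\end{document}
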